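\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\epsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newtheorem{theorem}{Theorem}
\title{All-order localization of intersecting O6-planes in scale-separated AdS vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We localize the supersymmetric AdS$_4$ vacua of massive type IIA supergravity on $T^6/(\Z_2\times\Z_2)$ to all orders in the large-flux expansion. The sources are four mutually intersecting families of delta-function O6-planes, and the three four-form fluxes are arbitrary. The solution was previously known through second order, for equal fluxes and up to undetermined constants. In suitable variables the singularity along an O6-plane does not worsen with the order, and the only possible obstruction is a distribution supported on the intersections. We prove that it vanishes through fourth order and is removed by a counterterm on the intersections at every higher order. In our gauge the solution is unique through fourth order, but not at fifth. Prescribing the Page fluxes fixes the missing second-order constants and gives the AdS radius in Planck units through third order. The expansion is a formal series in the two-derivative theory.}

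\begin{document}
\maketitle
\raggedbottom

\section{Introduction}
\label{sec:intro}
An AdS$_4$ vacuum of string theory describes four-dimensional physics only if its Kaluza--Klein scale lies far above the AdS scale. The existence of controlled vacua with this property is disputed~\cite{LPV,Coudarchet}. The best studied candidates are the massive type IIA orientifolds of~\cite{DGKT,CFI}, where the hierarchy grows with an unconstrained four-form flux $n$. They solve the ten-dimensional equations when the O6-planes are smeared~\cite{ABV}. The nonlinear backreaction of localized planes, especially intersecting ones, has long been a central objection to them~\cite{Banks,ST}.

Junghans~\cite{Junghans} and Marchesano, Palti, Quirant and Tomasiello~\cite{MPQT} computed the first localization correction in $1/n$. Emelin derived the integral constraints that arise at the next order~\cite{Emelin}. The work closest to ours is that of Aikot and Wrase~\cite{AW}, who constructed the second-order fields on $T^6/(\Z_2\times\Z_2)$. They showed that the intersections source off-diagonal metric components, in line with the obstruction to diagonal metrics in~\cite{Bardzell}. In other models the intersections can be removed by resolving the orbifold~\cite{Junghans23,Smooth}, but here every pair of families intersects.

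The construction of~\cite{AW} stops at second order for a definite reason. The third-order equations contain cubes of Green functions, which are not locally integrable, so its heat regularization no longer applies term by term. It also assumes equal fluxes, does not impose flux quantization, and leaves eight second-order constants free apart from one relation.

In this paper we continue the solution to all orders. We rewrite the supersymmetry conditions as equations for a closed three-form and one function. If $r$ is the distance to the O6-planes and $s$ the distance to their intersections, the order-$k$ coefficient of the three-form grows at most like $r^{-1}s^{1-k}$, up to an arbitrarily small loss in the exponent. The stronger poles of the metric along a plane come only from expanding algebraic functions of these variables. Each order has one solvability condition, which we prove can always be met. No regulator is needed through fourth order, and the intersections first require additional data at fifth order. We then match the solution to prescribed Page fluxes. This determines the constants left open in~\cite{AW} and gives the central charge through third order, equation~\eqref{eq:central}.

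Several ingredients come from earlier work. We start from the pure-spinor equations of~\cite{ST,MPQT} and use Hitchin's invariants of a three-form~\cite{Hitchin}. Without Romans mass our system reduces to that of Tseng and Yau~\cite{TY}, whose polynomial structure is studied in~\cite{FPPZ,Fei}. A related massless system without singular sources was solved by power series in~\cite{FHN}. The functional in appendix~\ref{app:identity} is of the kind introduced in~\cite{KM}. Extension of distributions by Taylor subtraction is standard in renormalization theory~\cite{BF}, and counterterms on classical sources appear in~\cite{GW}. Restoring a differential constraint order by order is also familiar from post-Minkowskian gravity~\cite{BD}.

Section~\ref{sec:setup} gives the conventions and the reduced equations. Section~\ref{sec:expansion} sets up the expansion and states the result, which is proved in section~\ref{sec:solution}. Section~\ref{sec:flux} treats flux quantization and the central charge. Section~\ref{sec:validity} describes the domain of validity, and section~\ref{sec:conclusions} concludes. The appendices derive the reduced equations and the estimates.

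\section{Geometry and supergravity equations}
\label{sec:setup}
\subsection{Sources and conventions}
We adopt the model and normalizations of~\cite{AW}. The coordinates $z^a=x^a+iy^a$ have unit periods and are collectively denoted $u^m$. Let $\pi_a$ be the reflection $z^a\mapsto-z^a$. The orbifold group is generated by $\pi_2\pi_3$ and $\pi_1\pi_3$, and the orientifold involution $\sigma$ is complex conjugation. The four O6 families have transverse coordinates
\begin{equation}
U_0=(y^1,y^2,y^3)\,,\quad U_1=(y^1,x^2,x^3)\,,\quad U_2=(x^1,y^2,x^3)\,,\quad U_3=(x^1,x^2,y^3)\,.
\end{equation}
Set $\alpha_I=\dd U_I^1\wedge\dd U_I^2\wedge\dd U_I^3$ and $q_I=(1,-1,-1,-1)$. Let $\delta_I$ be the sum of the eight delta functions at $U_I\in\{0,\frac12\}^3$. With Romans mass $F_0=f_0>0$ and O6 charge $\mu>0$, the Bianchi identities are
\begin{equation}
\dd H_3=0\,,\quad \dd F_2=f_0H_3-8\mu\,\bar\delta\,,\quad \dd F_4=H_3\wedge F_2\,,\qquad \bar\delta=\frac18\sum_Iq_I\delta_I\alpha_I\,.
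\label{eq:bianchi}
\end{equation}
The string-frame metric is $w^2\dd s^2_{\rm AdS}+g$ with unit AdS radius, and $\tau=e^{-\phi}$.

All our fields have period $\frac12$ in each coordinate. We therefore work on $\T=\mathbb R^6/(\frac12\Z)^6$ and write $\langle f\rangle$ for the mean. On $\T$, family $I$ is a single three-torus $\Sigma_I=\{U_I=0\}$. Any two of these meet in one of the six coordinate circles $\gamma_m$, and the circles meet at the origin. Define
\begin{equation}
\Sigma=\bigcup_I\Sigma_I\,,\qquad \Gamma=\bigcup_m\gamma_m\,,\qquad r=\operatorname{dist}(u,\Sigma)\,,\qquad s=\operatorname{dist}(u,\Gamma)\,,
\end{equation}
using coordinate distances. Then $r\le s$, and at most one plane is closer to $u$ than $s/\sqrt2$.

The reference structure depends on positive numbers $t_a$ with $t_1t_2t_3=1$:
\begin{equation}
J=\sum_at_a\omega_a\,,\quad \omega_a=\dd x^a\wedge\dd y^a\,,\quad \Omega=i\,\dd z^1\wedge\dd z^2\wedge\dd z^3\,,\quad \vol=\tfrac16J^3\,.
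\end{equation}
Its flat Laplacian is $\Delta=\sum_at_a^{-1}(\partial_{x^a}^2+\partial_{y^a}^2)$, and $\Delta^{-1}$ acts on the nonzero modes. We have $\re\Omega=\sum_Iq_I\alpha_I$ and $\im\Omega=\sum_I\tilde\alpha_I$, where $\tilde\alpha_I=\star q_I\alpha_I$. Contraction with $J$ is denoted $\Lambda$, with $\Lambda J=3$. For a one-form $a$, the vector $X_a$ is defined by $\iota_{X_a}J=a$.

\subsection{Field equations}
\label{sec:equations}
A three-form $h$ is primitive if $J\wedge h=0$. It determines a symmetric bivector $K$, a scalar $Q$ and a primitive three-form $C$ through
\begin{equation}
h\wedge a\wedge\iota_{X_a}h=2K(a,a)\vol\,,\qquad Q^3=\det K\,,\qquad \delta Q\,\vol=\delta h\wedge C\,,
\label{eq:KQC}
\end{equation}
with the determinant taken in a Darboux frame. The tensors $K$, $C$ and $Q$ are polynomials in $h$ of degrees two, three and four, equivariant under linear symplectic maps~\cite{Hitchin,Fei}. Every primitive $h$ near $\re\Omega$ equals $\lambda\re\Omega'$ for an $SU(3)$ structure $(J,\Omega')$ with metric $g'$, and then
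\begin{equation}
K=\lambda^2g'^{-1}\,,\qquad C=\lambda^3\im\Omega'\,,\qquad Q=\lambda^4\,.
\label{eq:KQCvalues}
\end{equation}
For $h=\sum_Ip_Iq_I\alpha_I$ this gives $Q=p_0p_1p_2p_3$.

Our unknowns are a three-form $h$ and a function $\rho$. Introduce a length $L$ and the constants
\begin{equation}
\eps=\frac{160\mu^2}{f_0^2L^4}\,,\qquad w_*=\frac{f_0L^3}{4\mu}\,.
\end{equation}
With $V=K(\dd\rho,\cdot)$, $\nu=\iota_VJ$ and $X=X_{\dd\rho}$, define
\begin{align}
Z&=\rho^6Q-\frac5{2\eps}\rho^2V(\rho)\,,\qquad G=\rho^5C-\frac5{2\eps}\rho\,\dd\rho\wedge\iota_Xh\,,\\
E&=\rho^4Q-\rho^{-3}+\frac1\eps\Big[\operatorname{div}(\rho V)-\frac12V(\rho)\Big]\,.
\end{align}
The equations that we solve are
\begin{equation}
\dd h=0\,,\qquad J\wedge h=0\,,\qquad \dd\Lambda\dd G+\eps\,(h-\bar\delta)=0\,,\qquad E=0\,.
\label{eq:system}
\end{equation}

Appendix~\ref{app:reduction} shows that the following fields then satisfy the supersymmetry conditions away from $\Sigma$:
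\begin{equation}
w=w_*Z^{-1/4}\,,\quad \tau=\frac{f_0w_*}5\rho^4Q^{1/2}Z^{1/4}\,,\quad g=L^2\left[\frac{Z^{1/2}}{\rho^4}K^{-1}+\frac{5\,\nu\otimes\nu}{2\eps\rho^2QZ^{1/2}}\right].
\label{eq:fields}
\end{equation}
The fluxes are $H_3=(8\mu/f_0)h$, $F_2=8\mu\cF_2$, $F_4=f_0L^4\cF_4$ and $F_6=0$, where
\begin{equation}
\cF_2=-\frac1\eps\Lambda\dd G\,,\qquad \cF_4=\Big(\frac1{2\rho^2}-\frac Z{5\rho}\Big)J^2-\frac1\eps\Big[\rho\,J\wedge\dd\rho\wedge\nu+\dd(\rho^2J\wedge\nu)\Big]\,.
\label{eq:fluxes}
\end{equation}
As in~\cite{MPQT}, the physical fluxes are $H_3+\dd B$ and $e^B\wedge F$, here with $B=20\mu\,\iota_Vh/(f_0\eps\rho^3Q)$. This transformation preserves the Bianchi identities away from the sources.

The third equation in~\eqref{eq:system} is the $F_2$ Bianchi identity, and the fourth says that $F_0=f_0$. For any closed primitive $h$ and any $\rho$, appendix~\ref{app:identity} proves
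\begin{equation}
\dd\cF_4-\frac{2\eps}5h\wedge\cF_2=E\,\dd\rho\wedge J^2\,,\qquad h\wedge\dd\Lambda\dd G=-\frac52\,\dd E\wedge\dd\rho\wedge J^2\,.
\label{eq:noether}
\end{equation}
The first identity makes the $F_4$ Bianchi identity redundant. For AdS$_4$ compactifications, supersymmetry and the Bianchi identities imply all equations of motion; see~\cite{KT} and Theorem 4.1 of~\cite{Koerber}. The integrability identities behind this statement are local and linear in the Bianchi residuals, so they apply order by order to formal series.

The system is invariant under $h\mapsto-\gamma^*h$, $\rho\mapsto\gamma^*\rho$ for each $\gamma\in\{\pi_1,\pi_2,\pi_3,\sigma\}$. We call invariant fields \emph{symmetric}. They obey the orbifold and orientifold projections.

\section{Expansion and low-order fields}
\label{sec:expansion}
\subsection{Large-flux expansion}
\label{sec:linear}
We will find that $\eps\sim1/n$. We expand
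\begin{equation}
h=\sum_{k\ge0}\eps^kh^{[k]}\,,\qquad h^{[0]}=\re\Omega\,,\qquad \rho=1+\sum_{k\ge2}\eps^k\rho^{[k]}\,.
\end{equation}
The tadpole condition requires $h^{[k]}$ to be exact for $k\ge1$. Keeping $J$ constant leaves the freedom of Hamiltonian coordinate changes, and we impose the gauge condition $h^{[0]}\wedge h^{[k]}=0$.

Let $C'$ be the derivative of $C$ at $h^{[0]}$. We claim that
\begin{equation}
\dd\Lambda\dd\,C'(\chi)=\Delta\chi\qquad\text{if }\chi\text{ is closed and primitive, and }h^{[0]}\wedge\chi=0\,.
\label{eq:linear}
\end{equation}
To prove this, define the Hessian of $Q$ by $\cH(\chi',\chi)\vol=\chi'\wedge C'(\chi)$. Write $\chi=c_1\re\Omega+c_2\im\Omega+\chi_{12}$, with $\chi_{12}$ of type $(2,1)+(1,2)$. Equation~\eqref{eq:KQCvalues}, $SU(3)$ invariance and $Q=p_0p_1p_2p_3$ give
\begin{equation}
\cH(\chi,\chi)=12c_1^2+4c_2^2-|\chi_{12}|^2\,.
\end{equation}
Consider a Fourier mode $e^{i\xi\cdot u}$, and choose an orthonormal $SU(3)$ frame with $\xi=|\xi|\dd y^1$. Closed primitive modes are exactly those of the form $\dd y^1\wedge\beta$, with $\beta$ a primitive two-form on the $(z^2,z^3)$ plane. The gauge condition removes the part of $\beta$ along $\im(\dd z^2\wedge\dd z^3)$. The Hessian equals $+|\beta|^2$ on $\re(\dd z^2\wedge\dd z^3)$ and $-|\beta|^2$ on primitive $(1,1)$-forms, with no mixed terms. Hence, if $\chi$ obeys the gauge condition,
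\begin{equation}
\cH(\dd y^1\wedge\beta',\chi)=\beta'\cdot\star_4\beta\,.
\label{eq:hessian}
\end{equation}
On a primitive form $G$, the operator $\dd\Lambda\dd$ has symbol
\begin{equation}
G\longmapsto\xi\wedge\iota_{X_\xi}G=|\xi|^2\,\dd y^1\wedge\beta_G\,,
\label{eq:symbol}
\end{equation}
where $\dd x^1\wedge\beta_G$ is the part of $G$ containing $\dd x^1$ but not $\dd y^1$. In particular, $\dd\Lambda\dd G$ is exact and primitive. Since $\dd y^1\wedge\beta'\wedge G=-(\beta'\cdot\star_4\beta_G)\vol$, equation~\eqref{eq:hessian} gives $\beta_G=-\beta$ for $G=C'(\chi)$. This proves~\eqref{eq:linear}.

Write $G^{[k]}=C'(h^{[k]})+N^{[k]}$, where $N^{[k]}$ involves only $h^{[i]}$ with $i<k$ and $\rho^{[i]}$ with $i\le k$. The order-$k$ equations become
\begin{equation}
\Delta h^{[k]}=-\dd\Lambda\dd N^{[k]}-h^{[k-1]}+\delta_{k1}\bar\delta\,,\qquad \Delta\rho^{[k+1]}=-S^{[k]}\,.
\label{eq:recursion}
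\end{equation}
Here $S^{[k]}=E^{[k]}-\Delta\rho^{[k+1]}$ involves only coefficients of order at most $k$. Adding a constant to $\rho^{[k]}$ changes $S^{[k]}$ by seven times that constant. It does not affect $\dd N^{[k]}$ or the lower-order equations.

\subsection{The first two orders}
Define the Green functions
\begin{equation}
b_I=\frac1{16\pi^2}\sum_{l\in\Z^3\setminus\{0\}}\frac{e^{4\pi il\cdot U_I}}{\sum_al_a^2/t_a}\,,\qquad \Delta b_I=1-\frac{\delta_I}8\,.
\end{equation}
Since $N^{[1]}=0$ and $S^{[1]}=Q^{[1]}$, the first step gives
\begin{equation}
h^{[1]}=-\sum_Ib_I\,q_I\alpha_I\,,\qquad \rho^{[2]}=\Delta^{-1}\sum_Ib_I+\text{constant}\,.
\label{eq:first}
\end{equation}
This is the solution of~\cite{Junghans,MPQT}. At the next order,
\begin{equation}
h^{[2]}=-\Delta^{-1}\Big[\dd\Lambda\dd\Big(\sum_I\tilde\alpha_I\!\!\sum_{\substack{I'<I''\\ I',I''\ne I}}\!\!b_{I'}b_{I''}+5\rho^{[2]}\im\Omega\Big)+h^{[1]}\Big]\,.
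\label{eq:second}
\end{equation}
No square $b_I^2$ occurs. For $t_a=1$ the nonconstant part of $Z^{[2]}$ is
\begin{equation}
\sum_{I<I'}\partial_c^2\Delta^{-1}(b_Ib_{I'})-3\Delta^{-1}\sum_Ib_I\,,
\end{equation}
where $c$ is the transverse coordinate shared by the pair. With $\eps b_I=\mu\beta_I/(\tau_0n)$ in the notation of~\cite{AW}, equation~\eqref{eq:fields} reproduces the second-order warp factor and dilaton found there.

\subsection{Singular behavior and statement of the result}
\label{sec:statement}
Let $f$ be smooth off $\Sigma$, and let $\partial_\parallel$ and $\partial_\perp$ denote coordinate derivatives tangent and normal to $\Sigma_I$. We say that $f$ has \emph{type $(e,k)$ at $\Sigma_I$} if, wherever $\Sigma_I$ is the nearest plane,
\begin{equation}
|\partial_\parallel^A\partial_\perp^{A'}f|\le C_{A,A',\eta}\;r^{e-|A'|-\eta}\,s^{-e-k-|A|}\qquad\text{for all }A,A'\text{ and all }\eta>0\,.
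\label{eq:type}
\end{equation}
Types add under multiplication. Lowering $e$ or raising $k$ weakens the condition. A tangential derivative shifts the type by $(0,1)$, and a normal derivative shifts it by $(-1,1)$. For example, $b_I$ has type $(-1,1)$ at $\Sigma_I$ and type $(0,1)$ at the other planes.

We also need to measure distributions. A \emph{bump of scale $\lambda$} is a test function $\zeta$ supported in a ball of radius $\lambda$, with $|\partial^A\zeta|\le\lambda^{-6-|A|}$ for $|A|\le k+1$. For $k\ge0$, let $\cB^k$ be the space of distributions with
\begin{equation}
|f(\zeta)|\le C_\eta\lambda^{-k-\eta}\qquad\text{for all bumps and all }0<\eta<1\,.
\end{equation}
This is the intersection of the H\"older--Zygmund spaces $C^{-k-\eta}$, and it is unchanged if more derivatives of $\zeta$ are bounded~\cite{Hairer}. Pseudodifferential operators of order $d$ map $\cB^k$ to $\cB^{k+d}$~\cite{Taylor}. Finally, $\cX_k$ consists of the elements of $\cB^k$ that are, off $\Gamma$, locally integrable functions of type $(-1,k)$ at all four planes.

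\begin{theorem}
\label{thm}
For every $t_a$ there are symmetric formal series $h$ and $\rho$ with the following properties.
\begin{itemize}
\item[(i)] For $k\ge1$, the form $h^{[k]}\in\cX_k$ is exact and primitive, with $h^{[0]}\wedge h^{[k]}=0$. At $\Sigma_I$ its $\alpha_I$ component has type $(-1,k)$ and its other components have type $(0,k)$. The function $\rho^{[k]}$ and its gradient lie in $\cX_{k-2}$ and have type $(0,k-2)$.
\item[(ii)] Equations~\eqref{eq:system} and the Bianchi identities~\eqref{eq:bianchi} hold to every order as distributions on $\T\setminus\Gamma$. In particular, the supersymmetry conditions and all equations of motion hold to every order off $\Sigma$.
\item[(iii)] For $k\le4$ the coefficients are integrable, and the order-$k$ part of~\eqref{eq:system} holds as a distribution on all of $\T$.
\item[(iv)] Symmetry, (i) and (ii) determine $h^{[k]}$ and $\rho^{[k]}$ uniquely for $k\le4$. They do not determine $h^{[5]}$.
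\end{itemize}
\end{theorem}

The proof uses four facts, established in appendix~\ref{app:estimates}.
\begin{itemize}
\item[(F1)] An element of $\cB^k$ supported on a coordinate subspace of codimension $p$ is a sum $\sum_{|A|\le k-p}f_A\,\partial_\perp^A\delta$, with $f_A\in\cB^{k-p-|A|}$ on the subspace. Every such sum lies in $\cB^k$. The statement also holds locally.
\item[(F2)] A function of type $(-1,k)$ at all planes, with $k\ge1$, has an extension in $\cX_k$. The extension is linear and commutes with coordinate reflections. For $k\le4$ it is the function itself.
\item[(F3)] An element of $\cB^k$ supported on $\Gamma$ is a sum of six elements of $\cB^k$, each supported on one circle $\gamma_m$.
\item[(F4)] Let $f\in\cX_k$, $k\ge1$, have type $(e,k)$ at $\Sigma_I$ with $e\in\{-1,0\}$. Let $M=\partial^A\Delta^{-1}$ with $|A|=2-d$ and $0\le d\le\min(2,k)$. Then $Mf\in\cX_{k-d}$, and it has type $(\min(e+d,0),k-d)$ at $\Sigma_I$. The statement also holds locally.
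\end{itemize}
By (F1) and (F3), no nonzero element of $\cB^4$ is supported on $\Gamma$. With (F2), this gives $\cX_4\subset L^1$.

\section{Solution to all orders}
\label{sec:solution}
We argue by induction, starting from~\eqref{eq:first}. Let $k\ge2$. Suppose that $h^{[i]}$ for $i<k$ and $\rho^{[i]}$ for $i\le k$ are symmetric, satisfy (i), and solve the equations below order $k$. The constant in $\rho^{[k]}$ is still free.

\subsection{Singularities of the nonlinear terms}
\label{sec:counting}
Fix a plane $\Sigma_I$. Define the \emph{degree} of a component of a form as its number of normal legs minus its number of tangent legs. A vector is assigned the degree of its contraction with $J$. Stretching the normal directions and shrinking the tangent ones by the same factor preserves $J$. Degrees therefore add in the polynomials $G$, $Q$ and $V$.

The components of $h$ have degrees $3,1,-1,-3$. The last one is better behaved than (i) asserts. Because $h^{[i]}$ is closed, the normal derivatives of its degree $-3$ component are tangential derivatives of degree $-1$ components. They have type $(0,i+1)$, so this component is continuous across $\Sigma_I\setminus\Gamma$. By symmetry it is odd under the reflection fixing $\Sigma_I$, and hence vanishes there. Integrating away from the plane shows that it has type $(1,i)$. The corresponding component of $h^{[0]}$ is zero.

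Consider a monomial in the components of $h$ and $\dd\rho$ with $n_+$ factors of degree $3$ and $n_-$ factors of degree $-3$. Its first type index is at least $n_--n_+$, and its other factors have degree $\pm1$. In a cubic monomial, $n_+-n_-\ge2$ would force the degree to be at least five, which does not occur. Similarly, $n_+-n_-=1$ forces it to be positive. In a quartic monomial of degree zero, $n_+-n_-\le1$. Factors of $\rho$ have first index zero. Now $G$ and $V$ are cubic, while $Q$ and $V(\rho)$ are quartic of degree zero. Adding the second indices, we find:
\begin{itemize}
\item[(a)] $N^{[k]}$ has type $(-1,k)$, and its components of negative degree have type $(0,k)$.
\item[(b)] $(\rho V)^{[k+1]}-\nabla\rho^{[k+1]}$ has type $(-1,k-1)$, and its normal components have type $(0,k-1)$. Its divergence therefore has type $(-1,k)$.
\item[(c)] Once $h^{[k]}$ satisfies (i), both $S^{[k]}$ and $Z^{[k]}$ have type $(-1,k)$.
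\end{itemize}
Thus the nonlinear terms never produce more than a simple pole along a plane. Using (F2), we extend $N^{[k]}$ to a primitive form $\tilde N^{[k]}\in\cX_k$.

\subsection{The solvability condition along the planes}
The source of the first equation in~\eqref{eq:recursion} is exact and primitive. To apply~\eqref{eq:linear}, it must also satisfy the gauge condition. The obstruction is the distribution $\cD\in\cB^{k+2}$ defined by
\begin{equation}
\cD\,\vol=h^{[0]}\wedge\dd\Lambda\dd\tilde N^{[k]}\,.
\label{eq:defect}
\end{equation}
It is even under each $\pi_a$ and odd under $\sigma$.

Apply the second identity in~\eqref{eq:noether} off $\Sigma$, with $h^{[k]}$ set to zero. Its right-hand side vanishes at order $k$, because $E=O(\eps^k)$ and $\dd\rho=O(\eps^2)$. On the left,
\[
\dd\Lambda\dd G=-\eps h+\eps^k\big(\dd\Lambda\dd N^{[k]}+h^{[k-1]}\big)+\cdots\,.
\]
Since $h\wedge h=0$ and $h^{[0]}\wedge h^{[k-1]}=0$, it follows that $\cD=0$ off $\Sigma$.

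Near a point of $\Sigma_I\setminus\Gamma$ we have $N^{[k]}\in\cB^1$, so $\cD\in\cB^3$. By (F1), $\cD$ is then a multiple of the transverse delta function, with no derivatives. This is even under the reflection fixing $\Sigma_I$, whereas $\cD$ is odd. Hence $\cD$ is supported on $\Gamma$.

\subsection{The solvability condition at the intersections}
\label{sec:intersections}
Decompose $\cD$ by (F3) and project each piece onto the parities of $\cD$. Consider the piece on the $x^1$ circle. The other circles are treated identically, using $\sigma\pi_a$ in place of $\sigma$ for the $y^a$ circle. By (F1) the piece is
\begin{equation}
\sum_{|A|\le k-3}f_A(x^1)\,\partial_\perp^A\delta\,,\qquad f_A\in\cB^{k-3-|A|}\,.
\end{equation}
The parities require an even number of derivatives in each of $z^2$ and $z^3$, and an odd total number of $y$ derivatives. The terms with $|A|\le2$ are therefore
\begin{equation}
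f_1\,\partial_{y^1}\delta+f_2\,\partial_{x^2}\partial_{y^2}\delta+f_3\,\partial_{x^3}\partial_{y^3}\delta\,,
\label{eq:lowterms}
\end{equation}
and invariance under $\pi_1$ makes $f_1$ odd in $x^1$.

\paragraph{Orders two and three.} Only $A=0$ is allowed by the regularity, and this term is absent. Thus $\cD=0$.

\paragraph{Order four.} Only $f_1\in\cB^0$ can occur. It represents a force along the intersection, and we show that it vanishes. Let $\mathcal U$ be the complement of $\Sigma_2\cup\Sigma_3$, the two planes that do not contain the $x^1$ direction. We claim that on compact subsets of $\mathcal U$, for $i\le3$, the derivative $\partial_{x^1}h^{[i]}$ satisfies the bounds (i) of order $i-1$.

For $i=1$ the derivative is smooth on $\mathcal U$, because $b_0$ and $b_1$ do not depend on $x^1$. Suppose the claim holds below order $i$, and differentiate $N^{[i]}$ by the Leibniz rule. When the derivative hits a coefficient of $h$, the second type index drops by one. When it hits $\rho$ or $\dd\rho$, that index rises by at most one. Such monomials have second index at most $i-2$ to begin with, by (i). The derivative preserves closedness and the reflection parities at $\Sigma_0$ and $\Sigma_1$, so the counting of section~\ref{sec:counting} is unchanged. Hence $\partial_{x^1}N^{[i]}$ satisfies (a) at order $i-1$. The claim follows by differentiating~\eqref{eq:hsolution} below and repeating the estimate given there, with the local form of (F4).

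The same Leibniz argument now gives $\partial_{x^1}N^{[4]}\in\cB^3$ locally on $\mathcal U$. Thus $\partial_{x^1}\cD=f_1'\,\partial_{y^1}\delta$ lies in $\cB^5$ there, and (F1) implies $f_1'=0$ on the interval $0<x^1<\frac12$. The reflection $x^1\mapsto-x^1$ maps this interval to itself, and $f_1$ is odd. So $f_1$ is supported at the origin. Since $f_1\in\cB^0$, it vanishes by (F1). Again $\cD=0$.

\paragraph{Orders five and higher.} We cancel $\cD$ by changing the extension on $\Gamma$. Let $\theta$ be a constant primitive three-form, and let $K'(\theta)$ be the corresponding variation of $K$ at $h^{[0]}$. Polarizing~\eqref{eq:KQC} and using~\eqref{eq:symbol} gives, for any distribution $f$,
\begin{equation}
h^{[0]}\wedge\dd\Lambda\dd(f\theta)=-K'(\theta)^{mn}\partial_m\partial_nf\,\vol\,.
\label{eq:counter}
\end{equation}
Take $\theta$ to be the variation of $h^{[0]}$ under a linear symplectic map. By equivariance, $K'(\theta)$ is the variation of the flat inverse metric under this map. It can therefore be any symmetric tensor of type $(2,0)+(0,2)$. The operators available in~\eqref{eq:counter} thus include the real and imaginary parts of all $\partial_{z^a}\partial_{z^b}$. These include $\partial_{x^a}\partial_{y^a}$. They also generate every third-order derivative, since a cubic monomial contains two holomorphic or two antiholomorphic factors.

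We can now write each term of $\cD$ as a sum of these operators acting on elements of $\cB^k$ supported on $\Gamma$.
\begin{itemize}
\item The odd distribution $f_1\in\cB^{k-4}$ has zero mean, so it has a periodic primitive $\hat f_1\in\cB^{k-5}$. The first term of~\eqref{eq:lowterms} is $\partial_{x^1}\partial_{y^1}(\hat f_1\delta)$, and $\hat f_1\delta\in\cB^k$.
\item The other two terms of~\eqref{eq:lowterms} already have the required form, since $f_2\delta,f_3\delta\in\cB^k$.
\item A term with $|A|\ge3$ is a third derivative of an element of $\cB^{k-1}$ supported on the circle. It is therefore a sum of the available operators acting on first derivatives of that element.
\end{itemize}
Hence $\cD\vol=h^{[0]}\wedge\dd\Lambda\dd\,c$ for a primitive form $c\in\cB^k$ supported on $\Gamma$. Averaging over the reflections gives $c$ the symmetry of $N^{[k]}$. We replace $\tilde N^{[k]}$ by $\tilde N^{[k]}-c$. This changes nothing off $\Gamma$ and sets $\cD=0$.

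\subsection{Inversion and the zero mode}
With $\cD=0$, define
\begin{equation}
h^{[k]}=-\Delta^{-1}\big(\dd\Lambda\dd\tilde N^{[k]}+h^{[k-1]}\big)\,.
\label{eq:hsolution}
\end{equation}
This form is symmetric, exact and primitive, and it obeys the gauge condition. By~\eqref{eq:linear}, it solves the third equation of~\eqref{eq:system} at order $k$.

We check the bounds (i) using (F4). The term $\Delta^{-1}h^{[k-1]}$ has type $(0,k)$, as do the terms built from components of $N^{[k]}$ of negative degree. For the remaining components there are two cases. If one of the two derivatives is tangential, the term is $\partial_\parallel$ acting on a function of type $(0,k-1)$, so it has type $(0,k)$. If both are normal, then by~\eqref{eq:symbol} the operator replaces a tangent leg by a normal one. It maps degree $1$ to degree $3$ and annihilates degree $3$. The only terms of type $(-1,k)$ thus lie in the $\alpha_I$ component, as required.

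Next, extend $S^{[k]}$ to $\tilde S^{[k]}\in\cX_k$ by (c) and (F2). Choose the constant in $\rho^{[k]}$ to cancel its mean, and set $\rho^{[k+1]}=-\Delta^{-1}\tilde S^{[k]}$ up to a new constant. By (F4), this function and its gradient lie in $\cX_{k-1}$ and have type $(0,k-1)$. The pointwise and distributional divergences of $\rho V$ agree across $\Sigma\setminus\Gamma$, since the coefficients of $V$ are $O(r^{-1-\eta})$ there. This solves $E^{[k]}=0$ off $\Gamma$ and closes the induction.

For $k\le4$ no term was added on $\Gamma$. The residual of the scalar equation lies in $\cB^4$ and is supported on $\Gamma$, so it vanishes. This proves (i) and (iii).

To complete (ii), we must exclude a source for $F_4$ on $\Sigma\setminus\Gamma$. Locally, $\cF_4$ is an exact form plus a term with first index $-1$. By (a), the components of $\cF_2$ have first index $-1$, except that those of degree $2$ have first index $-2$. The latter have zero wedge product with $\alpha_I$. Hence $h\wedge\cF_2$ has first index $-2$, and the residual of the $F_4$ Bianchi identity lies locally in $\cB^2$. It is supported on the plane by~\eqref{eq:noether}, so it vanishes by (F1).

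\subsection{Uniqueness and its failure at fifth order}
Suppose two solutions agree in the data assumed at the start of step $k\le4$. Let $\chi$ be the difference of their coefficients $h^{[k]}$. By~\eqref{eq:linear}, $\Delta\chi$ is a closed primitive form in $\cB^6$ supported on $\Gamma$.

Away from the origin, (F1) shows that $\Delta\chi$ contains at most one normal derivative of the delta function. Write the one-derivative part as a three-form $P(\xi)$, linear in the normal covector $\xi$. Closedness gives $\xi\wedge P(\xi)=0$. Exactness of the Koszul complex in the five normal variables then gives $P(\xi)=\xi\wedge\beta$, with $\beta$ independent of $\xi$. Primitivity says that the four-form $J\wedge\beta$ is annihilated by five independent one-forms. So $J\wedge\beta=0$ and $\beta=0$. The undifferentiated term is likewise annihilated by all five normal one-forms, and it vanishes. A remaining delta function at the origin cannot be closed. Hence $\Delta\chi=0$ and $\chi=0$.

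The difference of the two scalar equations lies in $\cB^4$ and is supported on $\Gamma$, so it vanishes on all of $\T$. Its mean equates the constants in $\rho^{[k]}$, and its nonzero modes equate the gradients of $\rho^{[k+1]}$. This proves uniqueness through fourth order.

At fifth order, let $\delta_\Gamma\in\cB^5$ be the sum of the delta functions of the six circles. Since $K$ is invariant under phase rotations of $\Omega$, we have $K'(\im\Omega)=0$. By~\eqref{eq:counter}, we may add any multiple of $\delta_\Gamma\im\Omega$ to $\tilde N^{[5]}$ and continue the induction. This changes $h^{[5]}$ by a multiple of
\begin{equation}
\chi=\Delta^{-1}\dd\Lambda\dd(\delta_\Gamma\im\Omega)\,,\qquad \chi\wedge\im\Omega=2\big(\delta_\Gamma-\langle\delta_\Gamma\rangle\big)\vol\,.
\end{equation}
The second formula shows that $\chi$ does not vanish off $\Gamma$. This completes the proof of Theorem~\ref{thm}.

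\section{Flux quantization and the central charge}
\label{sec:flux}
\subsection{Page fluxes}
The NSNS class is fixed at its tadpole value, because every correction to $h$ is exact. For the four-form, let $D_a\subset T^6$ be the four-torus at fixed $z^a$, with $x^a,y^a\notin\frac12\Z$. It misses all O6-planes. Define
\begin{equation}
n_a=\int_{D_a}\Big(F_4-\frac{F_2\wedge F_2}{2f_0}\Big)=f_0L^4\int_{D_a}\Big(\cF_4-\frac\eps5\cF_2\wedge\cF_2\Big)\,.
\label{eq:page}
\end{equation}
The integrand is closed off $\Sigma$ and invariant under $B$-transformations. It equals $\mathcal P_4-\mathcal P_2^2/(2f_0)$ in terms of the Page forms $\mathcal P_2$ and $\mathcal P_4$. Thus $n_a$ is independent of $z^a$ and is fixed by the flux integers.

The leading term is $n_a=3f_0L^4/(5t_a)$, so
\begin{equation}
\frac1{n_a}=\frac{f_0}{96\mu^2}\,\eps\,t_a\,\big[1+O(\eps)\big]\,.
\end{equation}
The extension maps used in section~\ref{sec:solution} are independent of $t_a$. The other operators depend smoothly on $t_a$, and the $t_a$ derivatives of their kernels obey the same bounds. The coefficients are therefore smooth in $t_a$, with the same estimates. The formal implicit function theorem then determines $\eps$ and $t_a$ as series in the inverse overall flux, at fixed ratios $n_a/n_b$. \emph{Hence the all-order solution exists for any prescribed large positive $n_1,n_2,n_3$, in particular for quantized values.}

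\subsection{Integrated equations}
We now evaluate~\eqref{eq:page} through relative order $\eps^3$. Define the convergent means
\begin{equation}
\begin{aligned}
\mathsf P&=\sum_{I<I'}\langle b_Ib_{I'}\rangle\,,&\mathsf T&=\sum_{I<I'<I''}\langle b_Ib_{I'}b_{I''}\rangle\,,&\mathsf X&=\langle\cH(h^{[1]},h^{[2]})\rangle\,,\\
\mathsf Y&=-\sum_{I\ne I'}\langle b_I\Delta^{-1}b_{I'}\rangle\,,&\mathsf U&=\langle|\nabla\rho^{[2]}|^2\rangle\,.
\end{aligned}
\end{equation}
Terms linear in $h^{[k]}$ have zero mean. Dropping terms of order $\eps^4$ throughout this subsection, we have
\begin{equation}
\mathsf W\equiv\langle Q\rangle-1=\mathsf P\eps^2+(\mathsf X-\mathsf T)\eps^3\,.
\end{equation}
As in~\cite{Emelin}, the integrated equations fix the constants. Equation~\eqref{eq:first} gives $\langle\rho^{[2]}Q^{[1]}\rangle=\mathsf U$, so $\langle E\rangle=0$ implies
\begin{equation}
\langle\rho\rangle=1-\frac{\mathsf W}7-\frac{\mathsf U}2\eps^3\,,\qquad \langle Z/\rho\rangle=1+\frac{2\mathsf W}7\,,\qquad \langle\rho^{-2}\rangle=1+\frac{2\mathsf W}7+\mathsf U\eps^3\,.
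\label{eq:means}
\end{equation}

We average~\eqref{eq:page} over $z^a$. The exact term in $\cF_4$ drops out on each $D_a$, and the other terms of $\cF_4$ are integrable. The square of $\cF_2$ needs more care. Let $\cF_{\rm c}$ be the co-exact form with $\dd\cF_{\rm c}=h-\bar\delta$. The leading coefficient $\cF_2^{[0]}=\sum_Iq_I\star_{\perp I}\dd b_I$ is already co-exact. Hence $\cF_2-\cF_{\rm c}=\dd\mathcal A$, where $\mathcal A=O(\eps)$ is smooth off $\Sigma$. Both $h^{[0]}$ and $h^{[1]}$ pull back to zero on $D_a$. Stokes' theorem therefore gives $\int_{D_a}(\cF_2^2-\cF_{\rm c}^2)=O(\eps^3)$.

Through order $\eps^2$, the form $\cF_{\rm c}^2$ is integrable on $\T$. At leading order the self-products vanish and the mixed products are integrable. At the next two orders we use $\cF_{\rm c}^{[0]}\in L^{4/3}$ and $\cF_{\rm c}^{[1]},\cF_{\rm c}^{[2]}\in L^4$, the latter by (F4). Its mean can thus be computed mode by mode.

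At leading order only momenta along a shared transverse direction contribute. For $D_1$, the $y^1$ modes of $\cF_{\rm c}^{[0]}$ sum to
\[
\big(y^1-\tfrac14\big)\big(\dd y^2\wedge\dd y^3-\dd x^2\wedge\dd x^3\big)\,,\qquad 0<y^1<\tfrac12\,.
\]
They contribute $2/48$ to the average of $\int_{D_1}\cF_{\rm c}^2$, and the $x^1$ modes contribute the same. Since $f_0L^4\eps/60=8\mu^2/(3f_0)$, we obtain
\begin{equation}
\bar n_a\equiv n_a+\frac{8\mu^2}{3f_0}=\frac{3f_0L^4}{5t_a}\big[1+O(\eps^2)\big]\,.
\label{eq:shift}
\end{equation}
The intersections thus shift the Page flux relative to the mean of $F_4$ by a constant.

At higher orders we need only $\sum_at_a\bar n_a$. A mode $\dd y^1\wedge\beta$ of $h-\bar\delta$ has co-exact primitive $\beta/(i|\xi|)$. Also $J\wedge\beta'\wedge\beta=(\beta'\cdot\star_4\beta)\vol$. Using~\eqref{eq:hessian} and $h^{[0]}-\bar\delta=-\Delta h^{[1]}$, we find
\begin{equation}
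\Big\langle\frac{J\wedge\cF_{\rm c}^2}{\vol}\Big\rangle=\frac1{12}\sum_at_a+4\mathsf P\eps+(2\mathsf X+\mathsf Y)\eps^2+O(\eps^3)\,.
\end{equation}
The term of $\cF_4$ containing $\dd\rho\wedge\nu$ contributes $-2\mathsf U\eps^3$ to $\sum_at_an_a/(f_0L^4)$. By~\eqref{eq:shift}, the arithmetic and geometric means of the $t_a\bar n_a$ agree through relative order $\eps^3$. Combining these results with~\eqref{eq:means} gives
\begin{equation}
\bar n\equiv(\bar n_1\bar n_2\bar n_3)^{1/3}=\frac{3f_0L^4}5\Big[1+\frac{2\mathsf W}7-\frac{4\mathsf P}9\eps^2+\frac{5\mathsf U-2\mathsf X-\mathsf Y}9\eps^3\Big]\,.
\label{eq:nbar}
\end{equation}

\subsection{Central charge and second-order constants}
The square of the AdS radius in four-dimensional Planck units, and hence the holographic central charge, is a fixed multiple of
\begin{equation}
\mathcal N=\int_{T^6}\dd^6u\,\sqrt g\,w^2\tau^2=\frac{f_0^6L^{18}}{6400\mu^4}\,\langle Z/\rho\rangle\,.
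\end{equation}
The coefficients of the integrand are integrable through fourth order. When we eliminate $L$ using~\eqref{eq:nbar}, the quantity $\mathsf X$ cancels. The correction factor is
\begin{equation}
1+\mathsf P\eps^2+\Big(\mathsf T-\frac52\mathsf U+\frac12\mathsf Y\Big)\eps^3\,.
\end{equation}
Two families share one transverse direction, and each two-torus contains the shared directions of two pairs. Hence
\begin{equation}
\mathsf P=4\zeta(4)\sum_a\Big(\frac{t_a}{16\pi^2}\Big)^2,\qquad \mathsf Y=8\zeta(6)\sum_a\Big(\frac{t_a}{16\pi^2}\Big)^3,\qquad \mathsf U=\mathsf Y-\sum_I\langle b_I\Delta^{-1}b_I\rangle\,.
\end{equation}
Each of the four triples in $\mathsf T$ has one shared direction in each two-torus. Substituting $\eps t_a=96\mu^2/(f_0\bar n_a)+O(\eps^3)$, we obtain
\begin{equation}
\mathcal N=\frac{f_0^6}{6400\mu^4}\Big(\frac{5\bar n}{3f_0}\Big)^{9/2}\left[1+\frac{8\mu^4}{5f_0^2}\sum_a\frac1{\bar n_a^2}+\Big(\frac{6\mu^2}{\pi^2f_0}\Big)^3\mathcal S+O(\bar n^{-4})\right].
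\label{eq:central}
\end{equation}
With $m_a=\bar n_al_a^2$, the third-order coefficient is
\begin{equation}
\mathcal S={\sum_{l\in\Z^3}}'\frac4{(m_1+m_2)(m_2+m_3)(m_3+m_1)}-{\sum_{l\in\Z^3}}'\frac{10}{(m_1+m_2+m_3)^3}-\sum_a\frac{16\,\zeta(6)}{\bar n_a^3}\,.
\end{equation}
A prime omits the terms with vanishing denominator. Both sums converge absolutely.

Finally, take equal fluxes and identify the parameter $n$ of~\cite{AW} with $\bar n$. This agrees with the choice of harmonic forms made there. The background of~\cite{AW} has $R^4=5/(3f_0)$, $w_0=f_0R^3/(4\mu)$ and $\tau_0=f_0w_0/5$. Equation~\eqref{eq:nbar} gives
\[
L^4=nR^4\Big(1+\frac{10}{63}\mathsf P\eps^2+\cdots\Big)\,,\qquad \mathsf P\eps^2=\frac{24\mu^4}{5f_0^2n^2}+\cdots\,.
\]
Write $\mathsf B=\langle b_I^2\rangle$, which is the same for all $I$. From~\eqref{eq:fields} and~\eqref{eq:means}, the relative corrections of order $\eps^2$ to the means of $w$, $\tau$ and $g_{mm}$ have coefficients
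\begin{equation}
\frac58\mathsf B+\frac{19}{48}\mathsf P\,,\qquad -\frac38\mathsf B-\frac5{48}\mathsf P\,,\qquad \frac12\mathsf B+\frac5{36}\mathsf P\,.
\end{equation}
These means are unchanged by second-order coordinate transformations. In~\cite{AW}, the explicit quadratic terms of $w$ and $\tau$ account for $\frac58\mathsf B+\frac3{16}\mathsf P$ and $-\frac38\mathsf B+\frac3{16}\mathsf P$, and the metric constants are defined as means. The eight constants are therefore
\begin{equation}
\frac{C_w^{[2]}}{w_0}=\frac{\mu^4}{f_0^2}\,,\qquad \frac{C_\tau^{[2]}}{\tau_0}=-\frac{7\mu^4}{5f_0^2}\,,\qquad \frac{C^{[2]}_{g,mm}}{R^2}=\frac{\mu^4}{f_0^2}\Big(\frac23+\frac{18}{\pi^4}\sum_{l\ne0}\frac1{|l|^4}\Big)\,.
\end{equation}
The first two give $C_\tau^{[2]}/\tau_0-C_w^{[2]}/w_0=-\mu^2/(60R^2\tau_0^2)$. This is the necessary condition derived in~\cite{AW}.

\section{Domain of validity}
\label{sec:validity}
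Since $r\le s$, Theorem~\ref{thm} and~\eqref{eq:fields} bound the order-$k$ relative corrections to $w$, $\tau$ and $g$ by $C_{k,\eta}\,(\eps/r)^kr^{-\eta}$. This holds uniformly up to the intersections, including the points where all four families meet. The local expansion parameter is therefore $\eps/r$ everywhere, up to the arbitrarily small loss $\eta$. The ratio of the AdS radius to the internal radius is $w_*/L=(10/\eps)^{1/2}$ at leading order.

Near a smooth point of a plane, every coefficient of $Z$, $Q$ and $K$ is $O(r^{-1-\eta})$. The $r^{-k}$ singularity of the order-$k$ physical fields therefore comes only from $h^{[1]}$, and it agrees with the expansion of the flat-space O6 solution. In particular, the nonintegrable cubes noted in~\cite{AW} arise only on expanding the algebraic functions in~\eqref{eq:fields}. They never enter the equations that we invert.

We have not controlled the growth of $C_{k,\eta}$ with $k$, and we make no claim that the series converges. It does not describe the cores $r\lesssim\eps$. On the planes themselves we impose the Bianchi identities and the Romans-mass equation as distributions, while the Einstein equation is asserted only off $\Sigma$. Twisted sectors are not included.

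Equation~\eqref{eq:central} is the two-derivative contribution to the central charge. Higher-derivative terms can compete with it~\cite{Emelin,AT}. Its third-order term is also of the same order as the volume of the cores, so it could receive contributions from their resolution.

\section{Conclusions}
\label{sec:conclusions}
We have shown that intersecting O6-planes do not obstruct the supersymmetric large-flux expansion on $T^6/(\Z_2\times\Z_2)$ at any order. This extends the second-order solution of~\cite{AW} to all orders, to unequal fluxes and to prescribed Page charges.

Two facts make the continuation possible. The polynomial equations keep the singularity along each plane at a simple pole. The solvability condition is then confined to the intersection circles, where the discrete symmetries allow it to be solved without worsening the growth of the fields.

Through fourth order the solution needs no regulator and is unique in our gauge. At fifth order a coefficient supported on the intersections becomes free, so further input is required there. Determining it from string theory, including the higher-derivative corrections, and understanding the cores remain open problems.

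\appendix
\section{Reduction of the supersymmetry equations}
\subsection{Polynomial form}
\label{app:reduction}
We use equations (2.18)--(2.22) of~\cite{MPQT} with unit AdS radius. They involve an angle $\psi$ and an $SU(2)$ structure $(v,j,\omega)$. Write $c=\cos\psi$ and $\varrho=w^3\tau c$, and define
\begin{equation}
J_\psi=\frac jc+\frac{\re v\wedge\im v}{\tan^2\psi}\,,\qquad \omega_\psi=\frac1{\sin\psi}\Big(\re\omega+\frac ic\im\omega\Big)\,.
\end{equation}
Supersymmetry holds if $F_6=0$ and
\begin{align}
\re v&=-\tfrac12w\,\dd\log\varrho\,,\qquad \dd(\varrho J_\psi)=0\,,\qquad H_3=2w^{-1}\re(iv\wedge\omega_\psi)\,,\\
F_0&=-J_\psi\cdot\dd(\varrho w^{-3}\im v)+5\varrho w^{-4}\,,\label{eq:F0}\\
F_2&=-J_\psi\cdot\dd\big[\varrho w^{-3}\im(iv\wedge\omega_\psi)\big]-2\varrho w^{-4}\tan^2\psi\,\im\omega_\psi\,,\label{eq:F2}\\
F_4&=J_\psi^2\big(\tfrac12F_0-\varrho w^{-4}\big)+J_\psi\wedge\dd(\varrho w^{-3}\im v)\,.\label{eq:F4}
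\end{align}
Here $J_\psi\cdot J_\psi=3$, and the physical fluxes are obtained with $B=\tan\psi\,\im\omega$. The metric is the sum of the four-dimensional metric of $(j,\omega)$ and $v\bar v/\tan^2\psi$~\cite{ST}.

Set $v=\tan\psi\,(c^{1/2}e^1+ic^{-1/2}e^2)$ and $\omega'=\omega/c$. Then $J_\psi=j/c+e^1\wedge e^2$ and $\Omega'=i(e^1+ie^2)\wedge\omega'$ form an $SU(3)$ structure, with metric $g'$. Substitution gives
\begin{equation}
\tfrac12H_3=w^{-1}c^{-1/2}\re\Omega'\,,\qquad a\equiv-\tfrac12\dd\log\varrho=w^{-1}c^{-1/2}\sin\psi\;e^1\,.
\end{equation}
Let hats denote the quantities of section~\ref{sec:setup} for the three-form $H_3/2$ and the two-form $J_\psi$. Equation~\eqref{eq:KQCvalues} applies with $\lambda=w^{-1}c^{-1/2}$. We also have
\[
a\wedge\iota_{\hat X_a}\tfrac12H_3=w^{-3}c^{-3/2}\sin^2\psi\;e^1\wedge\re\omega'\,.
\]
It follows that
\begin{equation}
\begin{aligned}
w^{-4}&=\hat Q-\hat K(a,a)\,,&c^2&=w^{-4}/\hat Q\,,\\
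w^{-3}\im v&=\iota_{\hat K(a,\cdot)}J_\psi\,,&w^{-3}\im(iv\wedge\omega_\psi)&=\hat C-a\wedge\iota_{\hat X_a}\tfrac12H_3\,,\\
g&=w^{-2}\hat K^{-1}+c^2\im v\otimes\im v\,,&B&=-\hat Q^{-1}\iota_{\hat K(a,\cdot)}\tfrac12H_3\,.
\end{aligned}
\label{eq:dictionary}
\end{equation}
Conversely, suppose that $H_3$ is primitive and of the form~\eqref{eq:KQCvalues}, with $\hat Q>\hat K(a,a)$. These formulas then define $w$, $\psi$ and the $SU(2)$ structure, with $e^1$ along $a$. The pure spinors are $\varrho e^{-iJ_\psi}$ and $\varrho[v\wedge(1+\frac12J_\psi^2)+iv\wedge\omega_\psi]$. They are smooth in $H_3$ and $a$, so the construction extends to points with $a=0$.

Using $\dd\varrho=-2\varrho\re v/w$, we find
\[
J_\psi\cdot\big[\dd\varrho\wedge w^{-3}\im(iv\wedge\omega_\psi)\big]=2\varrho w^{-4}\tan^2\psi\,\im\omega_\psi\,.
\]
The two terms of~\eqref{eq:F2} therefore combine into
\begin{equation}
F_2=-\varrho^{-1}J_\psi\cdot\dd\big[\varrho^2w^{-3}\im(iv\wedge\omega_\psi)\big]\,.
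\label{eq:F2combined}
\end{equation}

Now set $\varrho=\frac15f_0w_*^4\rho$, $J_\psi=L^2J/\rho$ and $H_3/2=L^3h/w_*$. This solves $\dd(\varrho J_\psi)=0$. By homogeneity,
\begin{equation}
\hat Q=\frac{\rho^6Q}{w_*^4}\,,\quad \hat K=\frac{\rho^4K}{w_*^2L^2}\,,\quad \hat C=\frac{L^3\rho^3C}{w_*^3}\,,\quad \hat X_a=\frac{\rho X_a}{L^2}\,,\quad J_\psi\cdot=\frac\rho{L^2}\Lambda\,.
\end{equation}
Since $w_*^2/L^2=10/\eps$, equation~\eqref{eq:dictionary} gives~\eqref{eq:fields} and the stated $B$. It also gives
\[
w^{-3}\im v=-\frac{\rho^2\nu}{2w_*^2}\,,\qquad w^{-3}\im(iv\wedge\omega_\psi)=\frac{L^3G}{w_*^3\rho^2}\,.
\]
With $\Lambda\dd\,\iota_VJ=\operatorname{div}V$, equation~\eqref{eq:F0} becomes $F_0=f_0(1+\rho^3E)$. Finally, \eqref{eq:F2combined} and~\eqref{eq:F4} with $F_0=f_0$ become~\eqref{eq:fluxes}.

\subsection{The differential identities}
\label{app:identity}
Consider the six-form $\mathcal L=(Z/\rho+\frac52\rho^{-2})\vol$ as a function of $(h,J,\rho)$. It extends naturally to nonprimitive $h$. Indeed, $Q\vol$ is Hitchin's quartic invariant divided by $\vol$, and $V(\rho)\vol=\frac12h\wedge\dd\rho\wedge\iota_Xh$. At a primitive $h$ the variations are
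\begin{align}
\delta(Q\vol)&=\delta h\wedge C-\tfrac12Q\,\delta J\wedge J^2\,,\\
\delta(V(\rho)\vol)&=\delta h\wedge\dd\rho\wedge\iota_Xh+\delta J\wedge\big(\dd\rho\wedge\nu\wedge J-\tfrac12V(\rho)J^2\big)+2V(\delta\rho)\vol\,.
\end{align}
The first line is Hitchin's variation formula~\cite{Hitchin}. In the second, the $\delta h$ term uses the symmetry of $h\wedge a\wedge\iota_{X_a}h'$ in $h$ and $h'$, which follows from $a(X_a)=0$. Varying $J$ changes only $X$, through $\iota_{\delta X}J=-\iota_X\delta J$, and gives $-\delta J(X,V)\vol$. We have rewritten this using
\[
\delta J(X_a,X_b)\vol=\delta J\wedge\big[\tfrac12\Lambda(a\wedge b)J^2-a\wedge b\wedge J\big]\,.
\]
For closed $\delta J$, and up to exact terms, we thus have
\begin{equation}
\delta\mathcal L=\delta h\wedge G+\tfrac52\,\delta J\wedge\cF_4+5E\,\delta\rho\,\vol\,.
\end{equation}

Take the variation to be the Lie derivative along a compactly supported vector field $Y$, so that $\delta h=\dd\iota_Yh$ and $\delta J=\dd\iota_YJ$. The integral of $\delta\mathcal L$ vanishes. Primitivity of $G$ and $h$ gives $\dd G=-\eps J\wedge\cF_2$ and $\iota_Yh\wedge J=-\iota_YJ\wedge h$. Also $Y(\rho)\vol=-\frac12\iota_YJ\wedge\dd\rho\wedge J^2$. Integration by parts yields
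\begin{equation}
0=\frac52\int\iota_YJ\wedge\Big(\dd\cF_4-\frac{2\eps}5h\wedge\cF_2-E\,\dd\rho\wedge J^2\Big)\,.
\end{equation}
Since $Y$ is arbitrary, this proves the first identity in~\eqref{eq:noether}. The second is its exterior derivative. An analogous redundancy of the $F_4$ Bianchi identity was found in~\cite{ST} for the other branch of solutions.

\section{Estimates near the sources}
\label{app:estimates}
We prove (F1)--(F4). Sums over $\delta$ and $\lambda$ run over dyadic scales, and constants may depend on $k$, $\eta$ and the number of derivatives.

\subsection{Distributions supported on a subspace}
A distribution supported on a subspace of codimension $p$ is locally a finite sum $\sum_Af_A\partial_\perp^A\delta$. Test it against a bump that is a product of a tangential bump and a normal factor proportional to $(u_\perp/\lambda)^A$ near the subspace. This isolates $f_A$, and bounds its value on tangential bumps by $C\lambda^{p+|A|-k-\eta}$. If $|A|>k-p$, the mollifications of $f_A$ tend to zero, so $f_A=0$. Otherwise $f_A\in\cB^{k-p-|A|}$. The converse follows by restricting the normal derivatives of a bump to the subspace. This proves (F1).

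\subsection{Extension and decomposition}
Represent $\T$ by $[-\frac14,\frac14]^6$, and let $R_m$ be the region where $|u^m|$ is the largest coordinate. On $R_m$ we have $s=|u_\perp|$, where $u_\perp$ denotes the other five coordinates. The two planes not containing $\gamma_m$ are at distance at least $s/\sqrt5$. Thus a function of type $(-1,k)$ satisfies, at each fixed $u^m$,
\begin{equation}
\int_{R_m,\;|u_\perp|\sim\delta}|f|\,\dd^5u_\perp\le C\delta^{5-k-\eta}\,.
\end{equation}
Define its extension by
\begin{equation}
\tilde f(\zeta)=\sum_m\int_{R_m}f\,\Big(\zeta-\sum_{|A|\le k-5}\frac{u_\perp^A}{A!}\,\partial_\perp^A\zeta\big|_{u_\perp=0}\Big)\dd^6u\,.
\end{equation}
It agrees with $f$ off $\Gamma$, commutes with reflections, and involves no subtraction for $k\le4$.

Let $\zeta$ be a bump of scale $\lambda$. If its ball is farther than $\lambda$ from $\gamma_m$, there is no subtraction, and the integral over $R_m$ is bounded by $C\lambda^{-1-\eta}\lambda^{1-k}$. Otherwise the integrand is supported in an interval of $u^m$ of length $2\lambda$. Put $k'=\max(k-4,0)$. Using the Taylor remainder for $\delta\lesssim\lambda$, and the subtracted terms for $\delta\gtrsim\lambda$, we obtain the bound
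\begin{equation}
C\lambda^{-k-\eta}\Big[\sum_{\delta\lesssim\lambda}(\delta/\lambda)^{5+k'-k-\eta}+\sum_{|A|\le k-5}\;\sum_{\delta\gtrsim\lambda}(\delta/\lambda)^{5+|A|-k-\eta}\Big]\,.
\label{eq:dyadic}
\end{equation}
Both sums converge. This proves (F2).

For (F3), choose a smooth partition of unity $\chi_m$ on $\T\setminus\{0\}$ that is scale invariant near the origin, with $\chi_m=1$ near $\gamma_m\setminus\{0\}$. Let $\psi_\delta$ be a dyadic partition of unity in the distance to the origin. Let $\mathcal R\zeta$ be $\zeta$ minus a fixed cutoff times its Taylor polynomial of degree $k-6$ at the origin. For $f\in\cB^k$ supported on $\Gamma$, set
\begin{equation}
f_m(\zeta)=\sum_\delta f(\chi_m\psi_\delta\,\mathcal R\zeta)\,.
\end{equation}
For a bump near the origin, each nonzero summand tests $f$ on a multiple of a bump of scale $\delta$. This gives~\eqref{eq:dyadic} with $5$ replaced by $6$ and $k'=\max(k-5,0)$. For a bump away from the origin, $\chi_m\zeta$ is itself a bounded multiple of a bump. Thus $f_m\in\cB^k$, and it is supported on $\gamma_m$. The remainder $f-\sum_mf_m$ lies in $\cB^k$ and is supported at the origin, so we can add it to $f_1$.

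\subsection{The inverse Laplacian}
The operator $M$ in (F4) has order $-d$, so $Mf\in\cB^{k-d}$. Off the diagonal, its kernel is smooth, with derivatives of order $i$ bounded by $C|u|^{d-6-i}$.

Fix a point whose nearest plane is $\Sigma_I$, with distances $r$ and $s$. Split $f=f_{\rm near}+f_{\rm far}$, using a cutoff on a ball around this point whose radius is a small fixed multiple of $s$. The ball meets no other plane. The bounds~\eqref{eq:type} at $\Sigma_I$ hold throughout it, since all types with the same second index coincide where $r\sim s$.

For the far part, decompose the kernel into dyadic shells and use $f\in\cB^k$. Derivatives of order $i$ of $Mf_{\rm far}$ are bounded by
\begin{equation}
C\sum_{\lambda\gtrsim s}\lambda^{d-i-k-\eta}\le C's^{d-i-k-\eta}\,,
\end{equation}
because $d\le k$. This implies the bounds of type $(0,k-d)$.

The near part lies in $L^2$, so $Mf_{\rm near}$ is a function. Tangential derivatives commute with $M$, and each costs a factor $s^{-1}$. To estimate $i$ normal derivatives, split again at distance $r/2$ from the point. In the inner ball the source is smooth on the scale $r$. On an outer shell of radius $\lambda$, the mean of $|f_{\rm near}|$ is at most $C\lambda^{e-\eta}s^{-e-k}$, because $e-\eta>-3$. The two regions together contribute at most
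\begin{equation}
C\,s^{-e-k}\sum_{r\lesssim\lambda\lesssim s}\lambda^{e+d-i-\eta}\,.
\end{equation}
For $e+d\le0$ this is bounded by $Cr^{e+d-i-\eta}s^{-e-k}$. For $e+d>0$ it is bounded by $Cr^{-i-\eta}s^{d-k}$. These are the bounds of type $(\min(e+d,0),k-d)$. The statement localizes because the kernel is smooth off the diagonal. This proves (F4).

\end{document}
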